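\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Bor}{\mathbf{B}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{A counting rule for equivariant Peterson Schubert calculus in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Peterson variety $Y$ of a complex semisimple group carries an action of a one-dimensional torus $S$, and the closures of its cells determine a dual basis of $H_S^*(Y)$. In type A, Goldin and Gorbutt expressed the structure constants of this basis by formulas that are manifestly positive and integral. We give one such formula that holds in every Lie type and for all triples of basis elements. Each structure constant is a power of the equivariant parameter times the cardinality of an explicit set, built from two faces of the Weyl fan and a chain of root subsystems. In ordinary cohomology the rule takes the form of the Fulton--Sturmfels displacement rule. The equivariant terms come from enlarging its cones by certain sums of coroots.
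\end{abstract}

\section{Introduction}\label{se:intro}

Let $G$ be a complex semisimple group with Borel subgroup $\Bor$, maximal torus $T\subseteq \Bor$, and simple roots $\alpha_i$, $i\in\Delta$. Let $e$ be a sum of nonzero root vectors, one for each simple root, and let $G^e$ be its centralizer. Writing $w_0$ for the longest element of the Weyl group, the {\em Peterson variety} is
$$
Y=\overline{G^e w_0\Bor}\subseteq G/\Bor .
$$
It arose in the work of Peterson, Kostant \cite{Ko96} and Rietsch \cite{Ri} on quantum cohomology. The sum of the positive coroots defines a one-dimensional torus $S\subseteq T$ that preserves $Y$. All simple roots restrict to the same character $t$ of $S$. We take cohomology with rational coefficients, so that $H_S^*(pt)=\IQ[t]$.

The variety $Y$ is paved by affine cells, one of dimension $|A|$ for each $A\subseteq\Delta$. Their closures $Y_A$ give a basis of equivariant homology, and the {\em Peterson Schubert classes} $p_A\in H_S^{2|A|}(Y)$ form the dual basis. Goldin, Mihalcea and Singh \cite[Theorems 1.1 and 1.3]{GMS} showed that $p_A$ is the restriction of the Schubert class of a Coxeter element for $A$, divided by an intersection multiplicity. In type A this multiplicity is $1$ for the increasing Coxeter element, so the $p_A$ are the classes studied in \cite{HT,GG}. The {\em structure constants} are defined by
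\begin{equation}\label{eq:constants}
p_Ap_B=\sum_{C\subseteq\Delta} b_{A,B}^C\,p_C .
\end{equation}
They are nonnegative for geometric reasons \cite{GMS}. As in classical Schubert calculus, one would like a formula that makes both their positivity and their integrality evident, ideally by exhibiting a set that they count.

Harada and Tymoczko \cite{HT} found a manifestly positive and integral formula in type A when $|A|=1$, and asked whether their results extend to other Lie types. Goldin and Gorbutt \cite{GG} treated all $A,B,C$ in type A. They obtained a product of multinomial coefficients for consecutive sets, and reduced the general case to that one in three steps. Abe, Horiguchi, Kuwata and Zeng \cite{AHKZ} gave another type A formula in ordinary cohomology, as a sum over diagrams with rational weights. In arbitrary type, Monk rules were found by Drellich \cite{Dr}, Horiguchi \cite{Ho}, and Goldin and Singh \cite{GS}.

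The closest earlier result in arbitrary type is due to Gui, Jia, Yu, Zhang and Zhu \cite{GJYZZ}. They write every $b_{A,B}^C$ as a rational prefactor times an entry of a product of $|A|$ Monk matrices, whose entries are expressed through inverse Cartan matrices. This formula is positive and uniform, but it is not a count and does not display integrality. For instance, in type A it computes $b_{\{2,3\},\{2\}}^{\{1,2,3\}}=2$ as $\frac32+\frac12$ when the matrices are taken in increasing order. To our knowledge, no manifestly positive and integral formula for all the constants was known outside type A, even in ordinary cohomology.

We give such a formula. It is phrased in terms of {\em frames} (Definition~\ref{def:frame}). A frame consists of a face of type $A$ and a face of type $B$ in the Weyl fan of $C$, together with a chain of root subsystems. It determines a polyhedral cone.

\vspace{.1in}
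\noindent{\bf Theorem~\ref{thm:main}, Corollary~\ref{cor:count}.}
{\em In every Lie type, and for all $A,B\subseteq C$, the coefficient of $t^{|A|+|B|-|C|}$ in $b_{A,B}^C$ is a sum over the frames whose cone contains a fixed generic vector. Each summand is a lattice index times a product of exponents. In particular, this coefficient is the cardinality of an explicit finite set.}
\vspace{.1in}

Neither the statement nor the proof distinguishes between Lie types or between connected and disconnected subsets. The rule appears to be new in type A as well, where in ordinary cohomology it counts trees (Corollary~\ref{cor:trees}).

Three known ideas lie behind the proof. First, the ordinary cohomology of $Y$ is the ring of Weyl group invariants in the cohomology of the toric variety of the Weyl fan \cite{Kl,AHMMS}, and products on a toric variety obey the displacement rule of Fulton and Sturmfels \cite{FS}. This suggests the terms of degree zero in $t$. Second, to find the remaining terms we correct a smoothed diagonal one rank at a time, in analogy with the equivariant extension of a Thom form \cite{MQ}. Third, we identify the result through the recurrence that associativity imposes on structure constants, as in \cite{MS,KT}.

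Section~\ref{se:positivity} states the rule, with examples and corollaries. Section~\ref{se:background} collects the facts we need about $H_S^*(Y)$ and about root systems. We prove the rule in Section~\ref{se:proofs}, using an existence theorem whose proof occupies Section~\ref{se:existence}.

\section{Positivity Theorems}\label{se:positivity}

The constant $b_{A,B}^C$ vanishes unless $A\cup B\subseteq C$ and
$$
d:=|A|+|B|-|C|\geq 0,
$$
and it depends only on the root system generated by the $\alpha_i$ with $i\in C$ (Lemma~\ref{le:recurrence}). We therefore write $C=\{1,\dots,n\}$ and let $\Phi$ denote this root system, which may be reducible. Let $W$ be its Weyl group and $V$ the real span of its coroots, so that roots are linear forms on $V$. Let $\omega_1,\dots,\omega_n\in V$ be the basis dual to $\alpha_1,\dots,\alpha_n$, and let $N=\bigoplus_i\IZ\omega_i$ be the coweight lattice.

For $A\subseteq C$ let $\sigma_A$ be the closed cone spanned by the $\omega_i$ with $i\notin A$. A {\em face of type $A$} is a cone $w\sigma_A$ with $w\in W$, and its {\em rays} are the vectors $w\omega_i$, $i\notin A$. We write $\Sigma_A$ for the set of these faces. It is in bijection with $W/W_A$, where $W_A$ is generated by the simple reflections indexed by $A$.

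A {\em parabolic subsystem} is the intersection $\Psi$ of $\Phi$ with a linear subspace of $V^*$. We write $\Psi'\lessdot\Psi$ if $\Psi'\subset\Psi$ are parabolic and $\rk\Psi=\rk\Psi'+1$. Let $W_\Psi$ be the Weyl group of $\Psi$, let $V_\Psi$ be the span of its coroots, and let $V^\Psi$ be the common kernel of its roots. Then $V=V_\Psi\oplus V^\Psi$. We denote the projection onto $V^\Psi$ by $\pi_\Psi$ and put $N^\Psi=N\cap V^\Psi$. Let $\mu(\Psi)$ be the product of the exponents of $\Psi$, with $\mu(\emptyset)=1$. Finally, for $x\in V$ put
\begin{equation}\label{eq:xi}
\xi_\Psi(x)=\sum_{\beta\in\Psi,\ \beta(x)>0}\beta^\vee .
\end{equation}
This vector is constant on the relative interior of a face $\sigma$, and we call its value there $\xi_\Psi(\sigma)$.

\begin{defi}\label{def:frame}
A {\em frame} $\ff$ of type $(A,B)$ consists of faces $\sigma\in\Sigma_A$ and $\tau\in\Sigma_B$ and a chain of parabolic subsystems
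$$
\Psi_0\lessdot\Psi_1\lessdot\dots\lessdot\Psi_k,\qquad 0\le k\le d,\qquad \rk\Psi_k=d,
$$
subject to two conditions:
\begin{itemize}
\item every root of $\Psi_0$ vanishes on $\sigma$ and on $\tau$;
\item the rays of $\sigma$, the negatives of the rays of $\tau$, and the vectors
$$
\eta_j=\xi_{\Psi_j}(\sigma)-\xi_{\Psi_j}(\tau),\qquad j=1,\dots,k,
$$
form a linearly independent list. We call them the {\em vectors of $\ff$}.
\end{itemize}
\end{defi}

A frame has $n-d+k=\dim V^{\Psi_0}$ vectors, and they lie in $N^{\Psi_0}$ by Lemma~\ref{le:xi}(1). They therefore generate a sublattice of $N^{\Psi_0}$ of finite index, which we denote by $\ind(\ff)$. The {\em $\ff$-coordinates} of $y\in V$ are the coordinates of $\pi_{\Psi_0}(y)$ with respect to the vectors of $\ff$. We say that $\ff$ {\em covers} $y$ if they are all positive. We call $y$ {\em generic} if none of its $\ff$-coordinates vanishes, for any frame $\ff$. This excludes finitely many hyperplanes.

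\begin{thm}[All Lie types, all $A,B,C$]\label{thm:main}
Let $A,B\subseteq C$ with $d=|A|+|B|-|C|\ge0$. For every generic $y\in V$,
\begin{equation}\label{eq:main}
b_{A,B}^C=t^d\sum_{\ff}\mu(\Psi_0)\,\ind(\ff),
\end{equation}
where the sum is over the frames of type $(A,B)$ that cover $y$.
\end{thm}

Both the choice of $y$ and the weights can be removed. Call $\ff$ {\em positive} if, for each of the $\ff$-coordinate functions $c:V\to\IR$, the first nonzero term of $c(\omega_1),\dots,c(\omega_n)$ is positive. Let $\mathcal P_{A,B}^C$ be the set of triples $(\ff,w,z)$ in which
\begin{itemize}
\item $\ff$ is a positive frame of type $(A,B)$;
\item $w\in W_{\Psi_0}$ fixes no nonzero vector of $V_{\Psi_0}$;
\item $z\in N^{\Psi_0}$ has all its $\ff$-coordinates in $[0,1)$.
\end{itemize}

\begin{coro}\label{cor:count}
With $A,B,C$ as in Theorem~\ref{thm:main}, $b_{A,B}^C=|\mathcal P_{A,B}^C|\,t^d$.
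\end{coro}

\begin{proof}
For small $q>0$ the vector $y=\sum_i q^i\omega_i$ is generic, and the frames covering it are the positive ones. There are $\ind(\ff)$ choices of $z$. By the Shephard--Todd--Solomon formula \cite{So}, a Weyl group with exponents $m_i$ satisfies $\sum_w s^{\rk(w-1)}=\prod_i(1+m_is)$. Its leading coefficient shows that there are $\mu(\Psi_0)$ choices of $w$.
\end{proof}

\begin{example}
Let $\Phi$ be of type $G_2$ with $\alpha_2$ long, and let $A=\{2\}$ and $B=C=\{1,2\}$, so that $d=1$. Then $\tau=\{0\}$, and $\sigma$ is one of six half-lines. There are six frames with $k=0$. Each covers a half-plane and has weight $1$, so they contribute $3$. If $k=1$, then $\Psi_0=\emptyset$ and $\eta_1$ is a coroot making an angle of $30^\circ$ or $60^\circ$ with $\sigma$. The twelve cones of angle $30^\circ$ have index $1$ and cover the plane once. The twelve cones of angle $60^\circ$ have index $3$ and cover it twice. Hence $b_{A,B}^C=(3+1+2\cdot3)\,t=10t$.
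\end{example}

In type $A_n$ we have $N=\IZ^{n+1}/\IZ(1,\dots,1)$ and $\omega_i=\eps_1+\dots+\eps_i$. A face is an ordered set partition $\sigma_1|\sigma_2|\cdots$ of $\{1,\dots,n+1\}$: coordinates are constant on blocks and weakly decrease from each block to the next. Its type is the complement in $C$ of the set of partial sums of the block sizes. A parabolic subsystem is an unordered set partition, and $\mu$ is the product of $(m-1)!$ over its block sizes $m$.

\begin{example}
In type $A_4$ let $A=B=\{1,2,3\}$ and $C=\{1,2,3,4\}$, so that $d=2$. Checking the signs, one finds that in every positive frame $\tau$ has the ray $-\eps_1$ and $\sigma$ has the ray $-\eps_a$ with $a\in\{3,4,5\}$. Let $b<c$ be the other two elements of $\{3,4,5\}$. Listing only blocks of size greater than one, the positive frames for this $a$ are as follows.
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
chain & $\eta_1,\dots,\eta_k$ & $\mu(\Psi_0)$ & $\ind$\\ \hline
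$2bc$ & none & 2 & 1\\
$bc\lessdot 1bc$ & $2\eps_1-\eps_b-\eps_c$ & 1 & 1\\
$2b\lessdot 2b|1c$ & $\eps_1-\eps_c$ & 1 & 1\\
$2c\lessdot 2c|1b$ & $\eps_1-\eps_b$ & 1 & 1\\
$\emptyset\lessdot 1c\lessdot 1bc$ & $\eps_1-\eps_c,\ \ 2\eps_1-\eps_b-\eps_c$ & 1 & 1\\ \hline
\end{tabular}
\end{center}
Thus $b_{A,B}^C=3\cdot 6\,t^2$, in agreement with the value $2!\binom{3}{2,0,1}^2t^2=18t^2$ given by \cite[Theorem 1]{GG}.
\end{example}

In ordinary cohomology only the constants with $d=0$ survive. The chain is then just $\Psi_0=\emptyset$, and Theorem~\ref{thm:main} reads as follows.

\begin{coro}\label{cor:ordinary}
Let $A,B\subseteq C$ with $|A|+|B|=|C|$, and let $y$ be generic. Then
$$
b_{A,B}^C=\sum_{(\sigma,\tau)}\,[N:\IZ\sigma+\IZ\tau],
$$
where $\IZ\sigma$ is the lattice generated by the rays of $\sigma$, and the sum is over the pairs in $\Sigma_A\times\Sigma_B$ that together span $V$ and satisfy $\sigma\cap(\tau+y)\neq\emptyset$.
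\end{coro}

The right hand side is the Fulton--Sturmfels product \cite{FS} of the indicator functions of $\Sigma_A$ and $\Sigma_B$. In type A it becomes an unweighted count. Given ordered set partitions $\sigma$ and $\tau$, form the bipartite graph whose vertices are the blocks of $\sigma$ and the blocks of $\tau$, with an edge labeled $a$ joining the two blocks that contain $a$, for $a=1,\dots,n+1$.

\begin{coro}\label{cor:trees}
In type $A_n$, let $C=\{1,\dots,n\}$ and $|A|+|B|=n$. Then $b_{A,B}^C$ is the number of pairs $(\sigma,\tau)\in\Sigma_A\times\Sigma_B$ whose graph is a tree with the following property. On the path from $\sigma_i$ to $\sigma_{i+1}$, and on the path from $\tau_i$ to $\tau_{i+1}$, for every $i$, the edge with the smallest label is traversed from a block of $\sigma$ to a block of $\tau$.
\end{coro}

\begin{proof}
Expressing $y$ through the rays of $\sigma$ and $\tau$ means assigning numbers to the vertices so that $y_a$ is the number at the $\sigma$-end of edge $a$ minus the number at its $\tau$-end. The graph has $n+2$ vertices and $n+1$ edges. So this can be done for all $y$ exactly when the graph is a tree, and it can then be done over $\IZ$. Hence frames correspond to trees, and all indices are $1$. The $\ff$-coordinates are the differences between the numbers at consecutive blocks. These are alternating sums of the $y_a$ along the stated paths. For $y=\sum q^i\omega_i$ with $q$ small, the sign of such a sum is the sign attached to its smallest label.
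\end{proof}

These trees index the facets of Laplante-Anfossi's diagonal of the permutahedron \cite{LA}, and there are $2(n+2)^{n-1}$ of them in all; both facts are proved in \cite{DLPS}. Thus in type $A_n$ the constants $b_{A,B}^C$ with $|A|+|B|=|C|=n$ add up to $2(n+2)^{n-1}$.

\section{Background and Notation}\label{se:background}

\subsection{Peterson Schubert classes and the Monk rule}

For $A\subseteq\Delta$ let $\Phi_A$ be the root system generated by the $\alpha_i$ with $i\in A$, and let $h_A$ be the sum of its positive coroots. For $j\in A$ let $\omega_j^A$ be the corresponding fundamental coweight of $\Phi_A$, taken in the span of the coroots of $\Phi_A$. We abbreviate $A\cup\{j\}$ to $A+j$ and set
$$
u_{A,j}=\frac{|W_{A+j}|}{|W_A|}\,\omega_j^{A+j}\qquad (j\notin A).
$$
Let $\varpi_i$ be the fundamental weights of $G$. The class $p_i=p_{\{i\}}$ is the restriction of the $i$th Schubert divisor class, and $p_\emptyset=1$. The following is the Chevalley formula of Goldin and Singh for $p_i\cap[Y_C]$, transposed to the dual basis.

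\begin{thm}[{\cite[Theorem 1.4]{GS}}]\label{thm:monk}
For $i\in\Delta$ and $A\subseteq\Delta$,
$$
p_i\,p_A=\varpi_i(h_A)\,t\,p_A+\sum_{j\in\Delta\setminus A}\varpi_i(u_{A,j})\,p_{A+j}.
$$
\end{thm}

Observe that if $i\notin A$, then $\varpi_i$ vanishes on $h_A$ and on $u_{A,j}$ for $j\ne i$, while $\varpi_i(u_{A,i})>0$.

\begin{lemm}\label{le:recurrence}
Fix $C\subseteq\Delta$. Then $b_{A,B}^C=b(A,B)\,t^d$ for a number $b(A,B)$, which is zero unless $A\cup B\subseteq C$ and $d\geq0$. For each $c\in\IR$, the function $F=c\,b$ is the only real function on pairs of subsets of $C$ that satisfies $F(\emptyset,B)=c\,\delta_{B,C}$ and
\begin{equation}\label{eq:recurrence}
F(A,B)(h_A-h_B)=\sum_{j\in C\setminus B}F(A,B+j)\,u_{B,j}-\sum_{j\in C\setminus A}F(A+j,B)\,u_{A,j}.
\end{equation}
In particular $b_{A,B}^C$ is unchanged when $G$ is replaced by a group with root system $\Phi_C$.
\end{lemm}

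\begin{proof}
By the observation above, $p_A$ is a positive multiple of $\prod_{i\in A}p_i$. Theorem~\ref{thm:monk} then shows that $p_Ap_B$ involves only classes $p_C$ with $C\supseteq B$, and by symmetry $C\supseteq A$. The rest of the first assertion follows by comparing degrees.

Comparing the coefficients of $p_C$ in $(p_ip_A)p_B=p_A(p_ip_B)$ gives the value of $\varpi_i$ on \eqref{eq:recurrence} for $F=b$. As $i$ is arbitrary, $b$ satisfies \eqref{eq:recurrence}. For uniqueness, apply $\varpi_i$ to \eqref{eq:recurrence} with $i\in C\setminus A$. This expresses $F(A+i,B)$ in terms of values $F(A,\cdot)$, so $F$ is determined by induction on the size of its first argument.
\end{proof}

From now on we take $\Delta=C$ and use the notation of Section~\ref{se:positivity}. We need one structure constant explicitly; compare \cite[Section 7]{GMS}.

\begin{lemm}\label{le:top}
$b(C,C)=\mu(\Phi)$.
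\end{lemm}

\begin{proof}
The $S$-fixed points of $Y$ are the longest elements $w_A$ of the groups $W_A$ \cite[Section 3]{GMS}. Since $p_i$ vanishes at $w_A$ for $i\notin A$, the class $p_C$ vanishes at every fixed point except $w_0$. The $G^e$-orbit of this point is open in $Y$, so the point is smooth, with tangent space the Lie algebra of $G^e$. By Kostant \cite{Ko59}, the weights of $S$ on that space are $m_1t,\dots,m_nt$, where the $m_i$ are the exponents. The localization formula \cite[Section 4]{Br} gives
$$
1=\int_Y p_C=\frac{p_C|_{w_0}}{\mu(\Phi)\,t^n}.
$$
Now restrict the equation $p_C^2=b_{C,C}^C\,p_C$ to $w_0$.
\end{proof}

\subsection{Sums of coroots}

\begin{lemm}\label{le:xi}
Let $\Psi$ be a parabolic subsystem and $x\in V$.
\begin{enumerate}
\item For $w\in W_\Psi$ we have $\xi_\Psi(wx)=w\xi_\Psi(x)$. Every $\beta\in\Psi$ has the same sign ($+$, $0$ or $-$) on $\xi_\Psi(x)$ as on $x$. Moreover $\xi_\Phi(\sigma_A)=h_C-h_A$.
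\item Suppose that every root of $\Psi$ that is positive on $x$ is positive on $x'$. Then the average of $w\xi_\Psi(x')$, over all $w$ in the stabilizer of $x$ in $W_\Psi$, is $\xi_\Psi(x)$.
\item If $\Psi'\subseteq\Psi$ is parabolic, then
$\xi_\Psi(x)\equiv\sum_{\Theta:\,\Psi'\lessdot\Theta\subseteq\Psi}\xi_\Theta(x)$ modulo $V_{\Psi'}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Equivariance is clear. Choose simple roots of $\Psi$ that are nonnegative on $x$, and let $L$ be the set of those vanishing on $x$. Then $\xi_\Psi(x)=h-h'$, where $h$ and $h'$ are the sums of the positive coroots of $\Psi$ and of the subsystem generated by $L$. A simple root in $L$ takes the value $2-2=0$ on this vector, and any other simple root takes a value at least $2$. The remaining claims follow.

(2) The difference $\xi_\Psi(x')-\xi_\Psi(x)$ is a sum of coroots $\beta^\vee$ with $\beta\in\Psi$ and $\beta(x)=0$. Each of them averages to zero, because the stabilizer contains the reflection in $\beta$. The vector $\xi_\Psi(x)$ is fixed by the stabilizer.

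(3) The sets $\Theta\setminus\Psi'$ partition $\Psi\setminus\Psi'$.
\end{proof}

\subsection{Lattices and volume forms}

For each parabolic $\Psi$, choose a top degree alternating form on $V^\Psi$ with value $\pm1$ on a basis of $N^\Psi$, and let $\nu_\Psi$ be its pullback to $V$ under $\pi_\Psi$. It has degree $n-\rk\Psi$, and we take $\nu_\Phi=1$.

Let $\Psi'\lessdot\Psi$. The linear forms in the span of $\Psi$ that vanish on $V_{\Psi'}$ make up a line, and they are $W_{\Psi'}$-invariant. Let $\kappa_{\Psi',\Psi}$ be the one for which
\begin{equation}\label{eq:kappa}
\nu_{\Psi'}=\kappa_{\Psi',\Psi}\wedge\nu_\Psi .
\end{equation}
Writing $\iota_v$ for contraction with $v$, we then have
\begin{equation}\label{eq:contract}
\iota_v\nu_{\Psi'}=\kappa_{\Psi',\Psi}(v)\,\nu_\Psi\qquad\text{for } v\in V_\Psi.
\end{equation}
Let $N_\Psi\subset V_\Psi$ be the coweight lattice of $\Psi$. We normalize Lebesgue measure on $V$, $V^\Psi$ and $V_\Psi$ so that $N$, $N^\Psi$ and $N_\Psi$ have covolume $1$.

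\begin{lemm}\label{le:lattices}
The measure on $V=V_\Psi\oplus V^\Psi$ is the product of the measures on the summands. For $\Theta'\lessdot\Theta\subseteq\Psi$, the restriction of $\kappa_{\Theta',\Theta}$ to $V_\Psi$ agrees up to sign with the form defined by using $\Psi$ in place of $\Phi$.
\end{lemm}

\begin{proof}
Every parabolic subsystem is $W$-conjugate to some $\Phi_L$ with $L\subseteq C$ \cite[VI.1.7]{Bou}. For $\Psi=\Phi_L$, the projection $V\to V_\Psi$ sends $\omega_i$ to $\omega_i^L$ if $i\in L$, and to $0$ otherwise. So in general it maps $N$ onto $N_\Psi$ with kernel $N^\Psi$. This proves the first claim.

Evaluate \eqref{eq:kappa} for $\Theta'\lessdot\Theta$ on a basis of $N^{\Theta'}$ that extends a basis of $N^\Theta$. This shows that, on its line, $\pm\kappa_{\Theta',\Theta}$ is characterized by mapping $N^{\Theta'}$ onto $\IZ$. The form factors through the projection to $V_\Psi$, and that projection maps $N^{\Theta'}$ onto $N_\Psi\cap V^{\Theta'}$. The second claim follows.
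\end{proof}

\section{Proof of the main theorem and lemmas}\label{se:proofs}

We prove \eqref{eq:main} after integrating in $y$ against a test function $\varphi$. To $\varphi$ we attach functions $g_\Psi$ on $V\times V$, one for each parabolic subsystem. Stokes' theorem shows that their integrals over pairs of faces satisfy \eqref{eq:recurrence}. We then compute each $g_\Psi$ by integrating along half-lines, and the frames appear.

\subsection{Admissible families}

Let $X=V\times V$, and define $\delta:X\to V$ by $\delta(x_1,x_2)=x_1-x_2$. A bar denotes pullback by $\delta$, as in $\bar\nu_\Psi$ and $\bar\kappa_{\Psi',\Psi}$; we regard these as constant differential forms on $X$. For a parabolic $\Psi$ put
$$
X_\Psi=V_\Psi\times V_\Psi,\qquad X^\Psi=V^\Psi\times V^\Psi,\qquad K_\Psi=\ker(\pi_\Psi\delta)=\delta^{-1}(V_\Psi).
$$
The group $\Gamma_\Psi=W_\Psi\times W_\Psi$ acts on $X$. It preserves the map $\pi_\Psi\delta$, hence also $\bar\nu_\Psi$ and each coset of $K_\Psi$. For a function or form on $X$, let $\Av_\Psi$ denote the average of its pullbacks under $\Gamma_\Psi$.

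The signs of $\beta(x_1)$ and $\beta(x_2)$, for $\beta\in\Psi$, partition $X$ into relatively open cones, which we call {\em $\Psi$-cells}. The vectors
$$
\zeta_\Psi(x)=\bigl(\xi_\Psi(x_1),\xi_\Psi(x_2)\bigr)\in X_\Psi,\qquad
\eta_\Psi(x)=\delta\zeta_\Psi(x)\in V_\Psi
$$
are constant on each $\Psi$-cell. By Lemma~\ref{le:xi}(1), $\zeta_\Psi$ commutes with $\Gamma_\Psi$, and $\zeta_\Psi(x)$ lies in the $\Psi$-cell of $x$. For $\Psi'\lessdot\Psi$, both the form $\bar\kappa_{\Psi',\Psi}$ and the function $\kappa_{\Psi',\Psi}(\eta_\Psi)$ are $\Gamma_{\Psi'}$-invariant.

Fix a norm on $V$ and define a $\Gamma_\Psi$-invariant seminorm on $X$ by
$$
\|x\|_\Psi=|\pi_\Psi\delta x|+\sum_{\beta\in\Psi}\bigl(|\beta(x_1)|+|\beta(x_2)|\bigr).
$$
Its null space is $\{(z,z):z\in V^\Psi\}$. In particular $|\delta x|$ is at most a constant times $\|x\|_\Psi$. Call a function or form {\em $\Psi$-confined} if $\|\cdot\|_\Psi$ is bounded on its support.

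\begin{lemm}\label{le:support}
If $\Psi'\lessdot\Psi$ and $g$ is $\Psi'$-confined, then $g\cdot\kappa_{\Psi',\Psi}(\eta_\Psi)$ is $\Psi$-confined.
\end{lemm}

\begin{proof}
Where $g\ne0$, the vector $\delta x$ is bounded, as are the values on $x_1$ and $x_2$ of the roots of $\Psi'$. Where $\kappa_{\Psi',\Psi}(\eta_\Psi(x))\neq0$, some $\beta\in\Psi\setminus\Psi'$ has different signs on $x_1$ and $x_2$, since otherwise $\eta_\Psi(x)\in V_{\Psi'}$. For this root $|\beta(x_1)|+|\beta(x_2)|=|\beta(\delta x)|$, which is bounded. Every root of $\Psi$ is a linear combination of $\beta$ and roots of $\Psi'$.
\end{proof}

\begin{defi}\label{def:admissible}
Let $\varphi$ be a smooth, compactly supported function on $V$. Consider functions $g_\Psi:X\to\IR$, indexed by the parabolic subsystems, with $g_\emptyset=\varphi\circ\delta$. Define $1$-forms on $X$ (in general discontinuous) by
\begin{equation}\label{eq:theta}
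\theta_\Psi=\Av_\Psi\sum_{\Psi'\lessdot\Psi}g_{\Psi'}\cdot\kappa_{\Psi',\Psi}(\eta_\Psi)\cdot\bar\kappa_{\Psi',\Psi},
\end{equation}
so that $\theta_\emptyset=0$. The family is {\em admissible} for $\varphi$ if, for every $\Psi$:
\begin{enumerate}
\item[(i)] $g_\Psi$ is $\Gamma_\Psi$-invariant, and smooth on the closure of each open $\Psi$-cell;
\item[(ii)] $g_\Psi$ is $\Psi$-confined;
\item[(iii)] $\partial_vg_\Psi(x)=-\theta_\Psi(x)(v)$ for every $x\in X$ and every $v\in K_\Psi$ tangent to the $\Psi$-cell of $x$.
\end{enumerate}
\end{defi}

Note that $\theta_\Psi$ does not depend on the signs of the forms $\kappa_{\Psi',\Psi}$. The following result is proved in Section~\ref{se:existence}.

\begin{thm}\label{thm:existence}
Every smooth, compactly supported $\varphi$ has an admissible family.
\end{thm}

For the rest of this section $(g_\Psi)$ is any admissible family for $\varphi$.

\subsection{The recurrence}

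Let $P=\sigma\times\tau$ with $\sigma\in\Sigma_A$ and $\tau\in\Sigma_B$; we say that $P$ has type $(A,B)$. It is a simplicial cone of dimension $n-d$. Its edge vectors are $(v,0)$ and $(0,v')$, where $v$ and $v'$ run over the rays of $\sigma$ and $\tau$. Let $[P]$ be their wedge product in some order. We orient $P$ by $[P]$, and we integrate functions on $P$ in the coordinates given by the edge vectors. The sums below do not depend on the chosen orders. Define
\begin{equation}\label{eq:F}
F(A,B)=\sum_{P\text{ of type }(A,B)}\ \sum_{\rk\Psi=d}\bar\nu_\Psi[P]^2\int_Pg_\Psi ,
\end{equation}
omitting the terms with $\bar\nu_\Psi[P]=0$. In the remaining terms $\pi_\Psi\delta$ is injective on the span of $P$, so the integrals converge by (ii). If $d<0$ the sum is empty.

\begin{prop}\label{prop:stokes}
For all $A,B\subseteq C$ we have $F(A,B)=b(A,B)\int_V\varphi$.
\end{prop}

\begin{proof}
We check the conditions of Lemma~\ref{le:recurrence}. If $A=\emptyset$, then $d<0$ unless $B=C$. The rays of a chamber form a basis of $N$, so $F(\emptyset,C)$ is the sum of the integrals of $\varphi$ over the chambers, which is $\int_V\varphi$.

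Equation \eqref{eq:recurrence} is trivial if $d\le-2$ or $A=B=C$. So assume $-1\le d\le n-1$, and fix $\lambda\in V^*$. Let $v^+$ denote the dominant vector in the $W$-orbit of $v\in V$, and set
$$
\ell(x_1,x_2)=\lambda(x_1^+)-\lambda(x_2^+).
$$
This function is $W\times W$-invariant. On each $P$ it agrees with a linear form $\ell_P$ on the span of $P$. For $P$ of type $(A,B)$ and $\Psi$ of rank $d+1$, put
$$
c(P,\Psi)=(\ell_P\wedge\bar\nu_\Psi)[P].
$$

Suppose that the support of $g_\Psi$ in $P$ is unbounded. By (ii), the closed cone $P$ then contains a nonzero vector of the form $(z,z)$. Both $\ell_P$ and $\delta$ kill this vector, so $c(P,\Psi)=0$. Hence Stokes' theorem applies to every term with $c(P,\Psi)\ne0$, and gives
\begin{equation}\label{eq:stokes}
\sum_{P,\Psi}c(P,\Psi)\int_P \dd g_\Psi\wedge\bar\nu_\Psi=\sum_{P,\Psi}c(P,\Psi)\int_{\partial P}g_\Psi\,\bar\nu_\Psi .
\end{equation}
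We show that this is $\lambda$ applied to \eqref{eq:recurrence}.

\vspace{.1in}
\noindent{\em The left hand side.} The relative interior of $P$ lies in one $\Psi$-cell. By (iii), on each tangent space of that cell the form $\dd g_\Psi+\theta_\Psi$ factors through $\pi_\Psi\delta$. Since $\nu_\Psi$ has top degree on $V^\Psi$, it follows that $\dd g_\Psi\wedge\bar\nu_\Psi=-\theta_\Psi\wedge\bar\nu_\Psi$ there.

The group $\Gamma_\Psi$ permutes the cones of type $(A,B)$ and preserves $\ell$ and $\bar\nu_\Psi$. After summing over $P$ we may therefore drop the average in \eqref{eq:theta}; the individual terms converge by Lemma~\ref{le:support} and the argument preceding \eqref{eq:stokes}. By \eqref{eq:kappa}, the left hand side of \eqref{eq:stokes} equals
\begin{equation}\label{eq:interior}
-\sum_P\sum_{\rk\Psi'=d}\Bigl(\sum_{\Psi:\,\Psi'\lessdot\Psi}\kappa_{\Psi',\Psi}(\eta_\Psi)\,c(P,\Psi)\Bigr)\,\bar\nu_{\Psi'}[P]\int_Pg_{\Psi'},
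\end{equation}
where $\eta_\Psi$ is evaluated on the relative interior of $P$. By \eqref{eq:contract} and Lemma~\ref{le:xi}(3),
$$
\sum_{\Psi:\,\Psi'\lessdot\Psi}\kappa_{\Psi',\Psi}(\eta_\Psi)\,\nu_\Psi=\sum_{\Psi:\,\Psi'\lessdot\Psi}\iota_{\eta_\Psi}\nu_{\Psi'}=\iota_{\eta_\Phi}\nu_{\Psi'}.
$$
Here $\eta_\Phi=\delta\zeta$, where $\zeta=\zeta_\Phi$ lies in $P$. So the inner sum in \eqref{eq:interior} is $(\ell_P\wedge\iota_\zeta\bar\nu_{\Psi'})[P]$. The form $\ell_P\wedge\bar\nu_{\Psi'}$ vanishes on the span of $P$ for degree reasons. Contracting it with $\zeta$ shows that the inner sum equals $\ell(\zeta)\,\bar\nu_{\Psi'}[P]$. By Lemma~\ref{le:xi}(1),
$$
\ell(\zeta)=\lambda(h_C-h_A)-\lambda(h_C-h_B).
$$
Thus the left hand side of \eqref{eq:stokes} is $\lambda(h_A-h_B)F(A,B)$. When $d=-1$ both expressions are zero.

\vspace{.1in}
\noindent{\em The right hand side.} Let $Q$ be the facet of $P$ that omits the edge vector $v$, and order the edges so that $[P]=v\wedge[Q]$. Since $v$ points into $P$, this facet contributes
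\begin{equation}\label{eq:facet}
-(\ell_P\wedge\bar\nu_\Psi)(v\wedge[Q])\cdot\bar\nu_\Psi[Q]\int_Qg_\Psi .
\end{equation}
We fix $\Psi$ and $Q$ with $\bar\nu_\Psi[Q]\neq0$, and sum over the cones $P$ that contain $Q$.

Suppose first that $Q=w\sigma_{A+j}\times\tau$ has type $(A+j,B)$. The cones in question are $P=ww'\sigma_A\times\tau$ with $w'\in W_{A+j}/W_A$, and the omitted edge is $v=(ww'\omega_j,0)$. The difference $\omega_j-\omega_j^{A+j}$ lies in the span of $\sigma_{A+j}$ and is fixed by $w'$. So we may replace $v$ by $v'=(ww'\omega_j^{A+j},0)$ without changing $v\wedge[Q]$. We have $\ell_P(v')=\lambda(\omega_j^{A+j})$, and therefore
$$
(\ell_P\wedge\bar\nu_\Psi)(v'\wedge[Q])=\lambda(\omega_j^{A+j})\,\bar\nu_\Psi[Q]-(\ell_Q\wedge\iota_{v'}\bar\nu_\Psi)[Q].
$$
The last term depends on $P$ only through $v'$, and it is linear in $v'$. The vectors $v'$ add up to zero, because $W_{A+j}$ fixes no nonzero vector in the span of its coroots. Hence the sum of \eqref{eq:facet} over $P$ is $-\lambda(u_{A,j})\,\bar\nu_\Psi[Q]^2\int_Qg_\Psi$. Summing over $Q$ and $\Psi$ gives $-\lambda(u_{A,j})F(A+j,B)$.

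The facets of type $(A,B+j)$ are treated in the same way. Because of the minus sign in $\ell$, they give $+\lambda(u_{B,j})F(A,B+j)$. As $\lambda$ is arbitrary, \eqref{eq:recurrence} follows.
\end{proof}

\subsection{From admissible families to frames}

We first evaluate $g_\Psi$ at the points where $\zeta_\Psi$ vanishes. This is where the exponents enter.

\begin{lemm}\label{le:fixed}
If $x\in X^\Psi$, then $g_\Psi(x)=\mu(\Psi)\int_{V_\Psi}\varphi(\delta x+v)\,\dd v$.
\end{lemm}

\begin{proof}
This is clear for $\Psi=\emptyset$. For $\Psi=\Phi$ we have $g_\Phi(0)=F(C,C)$, and the claim follows from Proposition~\ref{prop:stokes} and Lemma~\ref{le:top}.

In general, $x$ is fixed by $\Gamma_\Psi$, and translation by $x$ does not change the values of the roots of $\Psi$. Together with Lemma~\ref{le:lattices}, this shows that the functions $x'\mapsto g_\Theta(x+x')$ on $X_\Psi$, for $\Theta\subseteq\Psi$, form an admissible family for the root system $\Psi$ and the test function $v\mapsto\varphi(\delta x+v)$ on $V_\Psi$. Apply the previous case to this family.
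\end{proof}

For $x\in X$ and a chain $\Psi_0\lessdot\dots\lessdot\Psi_k=\Psi$, abbreviate $\kappa_j=\kappa_{\Psi_{j-1},\Psi_j}$ and $\eta_j=\eta_{\Psi_j}(x)$. Define
\begin{equation}\label{eq:gtilde}
\widetilde g_\Psi(x)=\sum\mu(\Psi_0)\prod_{j=1}^k\kappa_j(\eta_j)^2\int_{\IR_{\ge0}^k}\int_{V_{\Psi_0}}\varphi\Bigl(\delta x+\sum_{j=1}^k s_j\eta_j+v\Bigr)\,\dd v\,\dd s .
\end{equation}
The sum is over the chains ending at $\Psi$, of any length $k\geq0$, for which $x\in X^{\Psi_0}$ and all $\kappa_j(\eta_j)$ are nonzero. For such a chain the $\eta_j$ are independent modulo $V_{\Psi_0}$, so the integral converges.

\begin{lemm}\label{le:unfold}
$g_\Psi=\Av_\Psi\widetilde g_\Psi$.
\end{lemm}

\begin{proof}
We use induction on $\rk\Psi$. If $x\in X^\Psi$, then $x$ is fixed by $\Gamma_\Psi$ and all $\eta_j$ vanish. Only the chain with $k=0$ contributes, and the claim is Lemma~\ref{le:fixed}. This includes the case $\Psi=\emptyset$.

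Let $x\notin X^\Psi$, and put $R_s(x)=x+s\zeta_\Psi(x)$ for $s\ge0$. This half-line stays in the $\Psi$-cell of $x$, its direction lies in $K_\Psi$, and $\|R_s(x)\|_\Psi\to\infty$. We integrate (iii) along it and use (ii). Since $\zeta_\Psi$ commutes with $\Gamma_\Psi$ and $\delta\zeta_\Psi=\eta_\Psi$, we obtain, on $X\setminus X^\Psi$,
\begin{equation}\label{eq:flow}
g_\Psi=\Av_\Psi\sum_{\Psi'\lessdot\Psi}\int_0^\infty\kappa_{\Psi',\Psi}(\eta_\Psi)^2\cdot(g_{\Psi'}\circ R_s)\,\dd s .
\end{equation}
By induction $g_{\Psi'}=\Av_{\Psi'}\widetilde g_{\Psi'}$. The map $R_s$ commutes with $\Gamma_{\Psi'}$, and $\kappa_{\Psi',\Psi}(\eta_\Psi)$ is $\Gamma_{\Psi'}$-invariant. So the average over $\Gamma_{\Psi'}$ is absorbed by the average over $\Gamma_\Psi$, and we may replace $g_{\Psi'}$ by $\widetilde g_{\Psi'}$ in \eqref{eq:flow}.

The signs of the roots of $\Psi$ are constant along the half-line. Hence the chains and the vectors $\eta_j$ occurring in $\widetilde g_{\Psi'}(R_s(x))$ are those occurring in $\widetilde g_{\Psi'}(x)$, while $\delta R_s(x)=\delta x+s\eta_\Psi(x)$. The expression under $\Av_\Psi$ is thus the sum of the terms of \eqref{eq:gtilde} with $k\geq1$. There is no term with $k=0$, since $x\notin X^\Psi$.
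\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi\geq0$ be smooth and compactly supported, and choose an admissible family by Theorem~\ref{thm:existence}. The group $\Gamma_\Psi$ permutes the cones $P$ of type $(A,B)$, preserving their measures and the numbers $\bar\nu_\Psi[P]^2$. By Lemma~\ref{le:unfold}, we may therefore replace $g_\Psi$ by $\widetilde g_\Psi$ in \eqref{eq:F}. All terms are nonnegative, so we may rearrange them freely.

A point in the relative interior of $P=\sigma\times\tau$ lies in $X^{\Psi_0}$ exactly when $\Psi_0$ vanishes on $\sigma$ and $\tau$. At such a point the $\eta_j$ in \eqref{eq:gtilde} are those of Definition~\ref{def:frame}. Also, $\delta$ sends the edge vectors of $P$ to the rays of $\sigma$ and the negatives of the rays of $\tau$. Repeated use of \eqref{eq:contract} gives
$$
\nu_{\Psi_0}\bigl(\eta_1\wedge\dots\wedge\eta_k\wedge\delta[P]\bigr)=\bar\nu_{\Psi_k}[P]\prod_{j=1}^k\kappa_j(\eta_j).
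$$
This number is nonzero exactly when $\sigma$, $\tau$ and the chain form a frame $\ff$, and it then equals $\pm\ind(\ff)$. If $v_1,\dots,v_m$ are the vectors of $\ff$, the contribution of $\ff$ to $F(A,B)$ is
$$
\mu(\Psi_0)\ind(\ff)^2\int_{\IR_{\geq0}^m}\int_{V_{\Psi_0}}\varphi\Bigl(\sum_a r_av_a+v\Bigr)\,\dd v\,\dd r
=\mu(\Psi_0)\ind(\ff)\int_{U_\ff}\varphi ,
$$
where $U_\ff$ is the set of vectors covered by $\ff$. Indeed, by Lemma~\ref{le:lattices} the substitution $y=\sum r_av_a+v$ has Jacobian $\ind(\ff)$. Proposition~\ref{prop:stokes} now gives
$$
\int_V\Bigl(\sum_\ff\mu(\Psi_0)\ind(\ff)\,\mathbf 1_{U_\ff}\Bigr)\varphi=b(A,B)\int_V\varphi .
$$
The function in parentheses is constant near any generic $y$. Taking a nonzero $\varphi$ supported in a small neighborhood of $y$ proves \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:existence}}\label{se:existence}

The function $g_\emptyset=\varphi\circ\delta$ satisfies (i)--(iii), since $\|x\|_\emptyset=|\delta x|$ and $K_\emptyset=\ker\delta$. Let $\Psi\neq\emptyset$, and suppose that functions satisfying (i)--(iii) have been constructed in all smaller ranks. Then $\theta_\Psi$ is defined. It is $\Psi$-confined by Lemma~\ref{le:support}. On each open $\Psi$-cell it is smooth and has a smooth extension to the closure, because $\eta_\Psi$ is constant on the cell and the cell lies in an open $\Psi'$-cell for every $\Psi'\lessdot\Psi$. We will obtain $g_\Psi$ as a primitive of $-\theta_\Psi$ along $K_\Psi$.

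\subsection{A closed form}

\begin{lemm}\label{le:closed}
On the open $\Psi$-cells, the restriction of $\theta_\Psi$ to each coset of $K_\Psi$ is closed.
\end{lemm}

\begin{proof}
All forms in this proof are restricted to the part of one coset of $K_\Psi$ that lies in the open $\Psi$-cells. This set is stable under $\Gamma_\Psi$.

For $\Psi'\lessdot\Psi$, the kernel of $\bar\kappa_{\Psi',\Psi}$ in $K_\Psi$ is $K_{\Psi'}$. So (iii) for $\Psi'$ says that $\dd g_{\Psi'}+\theta_{\Psi'}$ is at each point a multiple of $\bar\kappa_{\Psi',\Psi}$. Hence
$$
\dd\theta_\Psi=-\Av_\Psi\sum_{\Psi'\lessdot\Psi}\kappa_{\Psi',\Psi}(\eta_\Psi)\;\theta_{\Psi'}\wedge\bar\kappa_{\Psi',\Psi}.
$$
This is zero if $\rk\Psi=1$. In general, substitute \eqref{eq:theta} for $\theta_{\Psi'}$. The average over $\Gamma_{\Psi'}$ is absorbed by $\Av_\Psi$, since the other two factors are $\Gamma_{\Psi'}$-invariant. We get
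$$
\dd\theta_\Psi=-\Av_\Psi\sum_{\Psi''\lessdot\Psi'\lessdot\Psi}g_{\Psi''}\,\kappa_{\Psi'',\Psi'}(\eta_{\Psi'})\,\kappa_{\Psi',\Psi}(\eta_\Psi)\;\bar\kappa_{\Psi'',\Psi'}\wedge\bar\kappa_{\Psi',\Psi}.
$$

Fix $\Psi''$, and consider the plane of linear forms in the span of $\Psi$ that vanish on $V_{\Psi''}$. The $2$-form $\chi=\kappa_{\Psi'',\Psi'}\wedge\kappa_{\Psi',\Psi}$ lies in the exterior square of this plane, and $\chi\wedge\nu_\Psi=\nu_{\Psi''}$ by \eqref{eq:kappa}. It therefore does not depend on $\Psi'$. Since $\kappa_{\Psi',\Psi}$ vanishes on $\eta_{\Psi'}\in V_{\Psi'}$, we have
$$
\kappa_{\Psi'',\Psi'}(\eta_{\Psi'})\,\kappa_{\Psi',\Psi}(\eta_\Psi)=\chi(\eta_{\Psi'},\eta_\Psi).
$$
By Lemma~\ref{le:xi}(3), the sum of the $\eta_{\Psi'}$ over $\Psi''\lessdot\Psi'\lessdot\Psi$ is congruent to $\eta_\Psi$ modulo $V_{\Psi''}$. So the terms with this $\Psi''$ add up to $g_{\Psi''}\,\chi(\eta_\Psi,\eta_\Psi)\,\bar\chi=0$.
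\end{proof}

\subsection{Construction of the primitive}

Choose an open $\Psi$-cell $D$ and a vector $v_0\in D\cap X_\Psi$. Let $\theta^D$ be the smooth extension of $\theta_\Psi|_D$ to the closure $\overline D$, and define
$$
g_\Psi(x)=\int_0^\infty\theta^D(x+sv_0)(v_0)\,\dd s\qquad(x\in\overline D).
$$
For $x\in\overline D$ and $s\geq0$ we have $\|x+sv_0\|_\Psi=\|x\|_\Psi+s\|v_0\|_\Psi$, with $\|v_0\|_\Psi>0$. As $\theta^D$ is $\Psi$-confined, the integrand vanishes once $s$ or $\|x\|_\Psi$ exceeds a fixed bound. Hence $g_\Psi$ is smooth and $\Psi$-confined on $\overline D$. Every $\Gamma_\Psi$-orbit meets $\overline D$ in exactly one point, so $g_\Psi$ has a unique $\Gamma_\Psi$-invariant extension to $X$. This extension satisfies (i) and (ii).

Let $v\in K_\Psi$. Since also $v_0\in K_\Psi$, Lemma~\ref{le:closed} gives $\partial_v\bigl(\theta^D(v_0)\bigr)=\partial_{v_0}\bigl(\theta^D(v)\bigr)$. Differentiating under the integral sign, we find
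\begin{equation}\label{eq:primitive}
\partial_vg_\Psi(x)=\int_0^\infty\frac{\dd}{\dd s}\,\theta^D(x+sv_0)(v)\,\dd s=-\theta^D(x)(v)
\end{equation}
for $x\in D$. By continuity, the same formula holds for the derivatives of $g_\Psi|_{\overline D}$ at boundary points.

It remains to compare $\theta^D$ with $\theta_\Psi$ on the boundary. Let $x\in\overline D$, let $v\in K_\Psi$ be tangent to the $\Psi$-cell of $x$, and pick $x'\in D$. By \eqref{eq:theta},
$$
\theta^D(x)(v)=\frac1{|\Gamma_\Psi|}\sum_{\gamma\in\Gamma_\Psi}\sum_{\Psi'\lessdot\Psi}g_{\Psi'}(\gamma x)\;\bar\kappa_{\Psi',\Psi}\bigl(\gamma\zeta_\Psi(x')\bigr)\;\bar\kappa_{\Psi',\Psi}(\gamma v),
$$
and $\theta_\Psi(x)(v)$ is the same sum with $\zeta_\Psi(x)$ in place of $\zeta_\Psi(x')$. The stabilizer $H$ of $x$ in $\Gamma_\Psi$ fixes the cell of $x$ pointwise, so it fixes $v$. Replace $\gamma$ by $\gamma\gamma'$ and average over $\gamma'\in H$. Only the middle factor is affected, and by Lemma~\ref{le:xi}(2) the average of $\gamma'\zeta_\Psi(x')$ is $\zeta_\Psi(x)$. Thus $\theta^D(x)(v)=\theta_\Psi(x)(v)$.

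Together with \eqref{eq:primitive}, this proves (iii) on $\overline D$. Both $g_\Psi$ and $\theta_\Psi$ are $\Gamma_\Psi$-invariant, so (iii) holds on all of $X$. This completes the induction and the proof of Theorem~\ref{thm:existence}.\qed

\end{document}
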